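\documentclass[leqno,a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand\R{\mathbb R}
\newcommand\T{\mathbb T}
\newcommand\G{\mathbb G}
\newcommand\Pb{\mathbb P}
\newcommand\E{\mathbb E}
\newcommand\Ph{\widehat{\mathbb P}}
\newcommand\Eh{\widehat{\mathbb E}}
\newcommand\Pt{\widetilde{\mathbb P}}
\newcommand\Et{\widetilde{\mathbb E}}
\newcommand\cE{\mathcal E}
\newcommand\cA{\mathcal A}
\newcommand\cU{\mathcal U}
\newcommand\cK{\mathcal K}
\newcommand\m{\mathfrak m}
\newcommand\eps{\varepsilon}
\newcommand{\1}[1]{\mathbf 1_{\{#1\}}}

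\title{\textbf{Scaling limit of the subdiffusive random walk in hyperbolic space with a log-correlated potential}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the critical random walk on the dyadic model of the hyperbolic space $\mathbb H^{d+1}$, with conductances given by Gaussian multiplicative chaos of parameter $\gamma$. For every $d\ge1$ and every $\gamma\in(\sqrt d,\sqrt{2d})$, its rescaled height converges to the height process of a stable L\'evy process of index $2d/\gamma^2$, and its rescaled trace converges to the corresponding stable forest. Such limits were known on trees, where the edge local times form a branching process. Here there are cycles at all scales and neighbouring branches are correlated. The proof compares Dirichlet forms.
\end{abstract}

\section{Introduction}

Fix $d\ge1$ and let $\T$ be the tree of dyadic subcubes of $\rho=[0,1)^d$. A cube $z$ of side $2^{-j}$ has generation $|z|=j$, centre $x_z$ and parent $\bar z$. We write $\T_z$ for the set of cubes contained in $z$. Let $\G$ be the graph obtained from $\T$ by adding a \emph{horizontal} edge between any two cubes of the same generation that share a face. The map $z\mapsto(x_z,2^{-|z|})$ identifies $\G$, up to quasi-isometry, with the region $[0,1]^d\times(0,1]$ of the upper half-space model of $\mathbb H^{d+1}$.

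The environment is a star-scale invariant log-correlated field. Let $\Theta\ge0$ be a smooth positive definite function on $\R^d$ that vanishes outside $(-1,1)^d$, with $\Theta(0)=1$. The \emph{layers} $Y_i$, $i\ge1$, are independent centred stationary Gaussian fields with covariances
\[
\Theta_i(x)=\int_{(i-1)\ln2}^{i\ln2}\Theta(e^sx)\,ds .
\]
Thus $\sum_i\Theta_i(x)=\ln(1/\|x\|)+O(1)$ near $0$. For $\gamma>0$ set
\[
m_j(x)=\prod_{i=1}^j\exp\Big(\gamma Y_i(x)-\frac{\gamma^2}2\ln2\Big),\qquad \pi(z)=\int_zm_{|z|}(x)\,dx .
\]
The law of the environment is $\Pb$. Give the edge $\{z,\bar z\}$ the conductance $\pi(z)$, and a horizontal edge $\{y,z\}$ the conductance $\min(\pi(y),\pi(z))$. The walk $(X_t)_{t\ge0}$ starts at $\rho$ and jumps from $y$ to a neighbour $z$ at rate $c(y,z)/\pi(y)$, where $c$ denotes conductance. The total conductance between two consecutive generations is a positive martingale, so the walk is recurrent by the Nash-Williams criterion.

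The role of the Laplace transform of a branching random walk is played here by
\[
\psi(p)=2^d\,\E\big[(2^{-d}m_1(0))^p\big]=2^{(p-1)(\gamma^2p/2-d)} .
\]
It equals $1$ at $p=1$ and at $p=\kappa:=2d/\gamma^2$. We assume throughout that
\begin{equation}\tag{$\mathbf H_\kappa$}
\sqrt d<\gamma<\sqrt{2d},\qquad\text{that is,}\qquad\kappa\in(1,2).
\end{equation}

On a Galton--Watson tree whose potential is a branching random walk, the corresponding walk is well understood. R.~Lyons and R.~Pemantle~\cite{LP92} found the recurrence criterion, and Y.~Hu and Z.~Shi~\cite{HS} found the displacement exponent $\min(\frac12,1-\frac1\kappa)$. Brownian limits for the height are due to Y.~Peres and O.~Zeitouni~\cite{PZ}, G.~Faraud~\cite{Fa}, and A.~Dembo and N.~Sun~\cite{DS}. E.~A\"id\'ekon and L.~de~Raph\'elis~\cite{AR} added the convergence of the trace. For $\kappa\in(1,2]$, L.~de~Raph\'elis~\cite{dR} proved that the height and the trace converge to the $\kappa$-stable height process and its forest. That theorem is our starting point. Later works treat local times~\cite{Ka}, heavy-tailed offspring laws~\cite{QX} and branching walks~\cite{DK}.

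All these results concern trees. In~\cite{AR,dR} the limit is a L\'evy forest because the trace, marked by its edge local times, is exactly a multitype Galton--Watson tree. Cycles destroy this identity, and so do correlations between branches. It is natural to ask whether the stable forest survives them. Outside trees, X.~Chen and G.~Miermont~\cite{CM} obtained the Brownian tree from Brownian bridges in hyperbolic space without disorder. M.~Biskup, J.~Ding and S.~Goswami~\cite{BDG} computed exponents for a walk on $\mathbb Z^2$ in a log-correlated potential. To our knowledge, no scaling limit was known for the walk defined above.

Let $Y$ be the spectrally positive L\'evy process with $\mathbf E[e^{-\lambda Y_t}]=e^{t\lambda^\kappa}$, and let $H$ be its height process, normalised as in~\cite{DLG}. Let $\mathcal T$ be the quotient of $[0,1]$ by the pseudo-distance $H_s+H_t-2\min_{[s,t]}H$, pointed at $0$. The \emph{trace} $\mathcal R_N=\{X_t:t\le N\}$ is pointed at $\rho$ and carries the restriction of the graph distance $d_\G$.

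\begin{theorem}\label{th:main}
Let $d\ge1$ and assume $(\mathbf H_\kappa)$. There is a deterministic constant $C^\star\in(0,\infty)$ such that, as $N\to\infty$,
\[
\frac1{N^{1-1/\kappa}}\Big((|X_{Nt}|)_{t\ge0},\mathcal R_N\Big)\Longrightarrow C^\star\Big((H_t)_{t\ge0},\mathcal T\Big)
\]
for the Skorokhod and pointed Gromov--Hausdorff topologies. More precisely, the law of the left-hand side given the environment converges in $\Pb$-probability to the law of the right-hand side.
\end{theorem}

\begin{remark}
We have $C^\star=\big(c_1\Gamma(\kappa)\Gamma(2-\kappa)\big)^{-1/\kappa}$, with $c_1$ as in~\eqref{eq:c1}. The horizontal edges affect the limit only through a moment of one effective resistance.
\end{remark}

\begin{remark}
On trees the quenched convergence holds almost surely~\cite{dR}. We prove it only in probability, and we do not treat $\kappa\ge2$.
\end{remark}

The idea is that branching reappears at a mesoscopic scale. When $\kappa<2$, almost all the resistance of the network comes from rare bottlenecks, which are the entrances of deep traps. Short-circuiting everything else leaves a tree of nested traps, and the walk on that tree explores a critical Galton--Watson forest. We then show that the two walks have nearly the same resolvent.

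Reduction to deep traps comes from the one-dimensional theory~\cite{KKS,ESZ}, and the description of clusters of extremes comes from~\cite{DH,BS}. The tail of multiplicative chaos is known from~\cite{RV,Wo}; we derive the form we need from Goldie's theorem~\cite{Go}. The comparison of forms is in the spirit of~\cite{CiMu,Po}.

Section~\ref{s:over} defines the traps, states their properties in Proposition~\ref{p:traps}, and deduces the scaling limit of the reduced walk. Section~\ref{s:env} studies the environment along a typical ray. Section~\ref{s:traps} proves Proposition~\ref{p:traps}, and Section~\ref{s:final} proves Theorem~\ref{th:main}. One technical lemma is left to the appendix.

\section{Overview of the proof}\label{s:over}

\subsection{Networks and rays}

Put $\alpha=\kappa-1\in(0,1)$. We use the supremum norm on $\R^d$, and $rz$ denotes the cube $z$ dilated by $r$ about its centre. Random quantities are $O(1)$ or $o(1)$ in the sense of probability.

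Let $\cE(f,g)=\sum_{\{y,z\}}c(y,z)(f(y)-f(z))(g(y)-g(z))$, let $\cE(f)=\cE(f,f)$, and let $\nabla f(z)=f(z)-f(\bar z)$. Write $\Gamma f(y)$ for the sum of $(f(y)-f(z))^2$ over the parent and the horizontal neighbours $z$ of $y$. Then $\cE(f)\le\sum_y\pi(y)\Gamma f(y)$. The network restricted to generations at most $D$ is $\G_D$. We use the standard facts on networks in~\cite{LP} freely.

By Kahane's theory~\cite{Kah}, $m_j(x)dx$ converges to a measure $M$ that charges every cube, and the mass of a cube converges in $L^p$ for $p<\kappa$. Write $M=m_jM^j$. The measure $M^j$ is a rescaled copy of $M$. It is built from the layers of index greater than $j$, whose range of dependence is at most $2^{-j}$. Set $W(z)=M(z)/\pi(z)$.

Under $\Ph(d\omega,d\xi)=M(d\xi)\Pb(d\omega)$ the environment carries a marked point $\xi\in\rho$. Its first marginal is equivalent to $\Pb$. We identify $\xi$ with the \emph{ray} $(\xi_j)$ of cubes containing it, where $|\xi_j|=j$. Let $B_j$ be the ball of radius $2^{-j}$ about $\xi$, and set
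\[
S_j=2^{-dj}m_j(\xi),\qquad Z_j=2^{dj}M^j(B_j).
\]

\subsection{Traps}

Fix a threshold $a$, integers $K$ and $D$, and numbers $L>1$ and $\eta>0$. We work in $\G_D$.

\begin{definition}
A cube $u$ of generation $k+K$, with $k\ge K$, is a \emph{trap} if $2^{dk}M^k(u)>a$ and the minimum of $2^{-dj}m_j(x_u)$ over $|j-k|\le K$ is attained at $j=k$.

Let $u^-$ be its ancestor of generation $k-K$. The \emph{segment} of $u$ is the tree path from $u^-$ to $u$. Its \emph{shell} $\cA_u$ is the network induced on $(\T_{u^-}\setminus\T_u)\cup\{u\}$. Let $R_u$ be the effective resistance between $u^-$ and $u$ in $\cA_u$. The \emph{size} of $u$ is $\sigma_u=M(u)R_u$.

We call $u$ \emph{$\eta$-good} if there is $\chi_u:\G_D\to[0,1]$ which equals $0$ at $u^-$ and outside $\T_{u^-}$, equals $1$ on $\T_u$, varies only along edges of $\cA_u$, and satisfies $\cE(\chi_u)\le(1+\eta^2)/R_u$.
\end{definition}

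\begin{definition}
A ray $\xi$ is \emph{regular} if the following hold.
\begin{itemize}
\item[(R1)] For every trap $u$, if $\xi\in u^-$ then $\xi\in u$.
\item[(R2)] The traps on $\xi$ are more than $2K$ generations apart, are $\eta$-good, and have sizes in $[a/L,La]$.
\item[(R3)] If $1\le j\le D$ and $Z_j>a$, then the edge $\{\xi_{j-1},\xi_j\}$ lies in the segment of a trap on $\xi$.
\end{itemize}
\end{definition}

Let $\Pi$ be the point process of the pairs $(|u|/a^\alpha,\sigma_u/a)$, where $u$ runs over the traps on $\xi$.

\begin{proposition}\label{p:traps}
There are $\theta,c_1\in(0,\infty)$ and a law $\nu$ on $(0,\infty)$, with
\[
b:=\int x^{-1}\nu(dx)<\infty\qquad\text{and}\qquad\theta\nu(x,\infty)\sim c_1x^{-\alpha}\quad(x\to\infty),
\]
that have the following property. Fix $t_0>0$ and let $D=\lfloor t_0a^\alpha\rfloor$. One can choose $K,L\to\infty$ and $\eta\to0$ as functions of $a$, with $K\le\ln a$ and $\eta^2L\to0$, so that as $a\to\infty$:
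\begin{itemize}
\item[(i)] $\Ph(\xi\text{ is regular})\to1$.
\item[(ii)] The mean number of points of $\Pi$ is bounded. For $t\in[0,t_0)$, the law of the restriction of $\Pi$ to times in $(t,t_0]$, given the environment and $\xi_{\lfloor ta^\alpha\rfloor}$, converges in probability to the Poisson law of intensity $\theta\,ds\,\nu(dx)$.
\item[(iii)] $\Eh\int x^{-1}\1{x\ge1/L}\,\Pi(ds,dx)\to\theta t_0b$.
\end{itemize}
\end{proposition}

Together, (ii) and (iii) say that the weights $a/\sigma_u$ are uniformly integrable along regular rays.

\subsection{The reduced walk}

Let $M'$ be the restriction of $M$ to regular rays, and let $\cU$ be the set of traps $u$ with $M'(u)>0$. Distinct elements $u,v$ of $\cU$ have vertex-disjoint shells. Indeed, suppose $v^-\subset u^-$. A regular ray through $v$ passes through $u$ by (R1), so $v^-$ is a strict descendant of $u$ by (R2).

For $y\in\G_D$, let $[y]$ be the smallest element of $\cU\cup\{\rho\}$ containing $y$. Make $\cU\cup\{\rho\}$ a tree by joining $u$ to $p(u)=[\bar u]$ with conductance $1/R_u=M(u)/\sigma_u$. Give it the measure
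\[
\m(u)=\sum_{y:[y]=u}M'(y).
\]
Let $\cE^\circ$ be its Dirichlet form. The \emph{reduced walk} $X^\circ$ is the associated $\m$-reversible chain, started at $\rho$.

Given $N$ and two large parameters $T$ and $h$, we use the scales
\begin{equation}\label{eq:scales}
n=N^{\alpha/\kappa},\qquad A=N^{1/\kappa},\qquad a=(N/T)^{1/\kappa},\qquad t_0=hT^{\alpha/\kappa}.
\end{equation}
Thus $n=A^\alpha$, $N=nA$ and $D=\lfloor hn\rfloor$.

\begin{proposition}\label{p:reduced}
The quenched law of $(|X^\circ_{Nt}|/n)_{t\ge0}$ tends in probability to the law of $C^\star H$ when $N\to\infty$, then $T\to\infty$, then $h\to\infty$.
\end{proposition}

\begin{proof}
\emph{The limit $N\to\infty$.} Fix $g\ge0$. Let $u$ be the $g$th trap on $\xi$, with $u=\rho$ if $g=0$. Put $t=|u|/a^\alpha$ and $q=1-e^{-\theta(t_0-t)}$. Given the environment, $|u|$ is a stopping time for $(\xi_j)$. Round $t$ up to a multiple of $\delta$, apply (ii) at that time, and let $\delta\to0$. This shows that the conditional law of the next point of $\Pi$ is asymptotically the Poissonian one. Using (i) and (iii), we obtain
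\begin{align*}
\frac{\m(u)}{M(u)a^\alpha}&=\frac q\theta+o(1),\\
\sum_{v:p(v)=u}\frac{a}{R_vM(u)}\,\delta_{((|v|-|u|)/a^\alpha,\ \sigma_v/a)}&=\theta e^{-\theta s}\1{s\le t_0-t}\,ds\,\frac{\nu(dx)}x+o(1),
\end{align*}
the second in the weak sense. Moreover $M(u)/M(p(u))=o(1)$ for $g\ge1$, because $j^{-1}\ln M(\xi_j)\to\psi'(1)<0$ in probability (see Section~\ref{s:basic}).

So, in each generation of the reduced tree, the vertices where one of these estimates fails have total $M$-mass $o(1)$. The walk chooses a child $v$ with probability proportional to $M(v)/\sigma_v$. By uniform integrability and induction, with probability tending to one it meets no such vertex in any fixed number of steps, and it never enters a vertex twice from its parent.

In time units $a^\kappa$ and height units $a^\alpha$, the walk therefore converges to the following chain. From a vertex of size $x$ it moves to the parent at rate $\theta/(xq)$, and to a new child at rate $\theta b$. The size of the child has law $\nu^*(dx)=\nu(dx)/(bx)$. The height increment is an independent exponential variable of rate $\theta$, conditioned to stay below the ceiling $t_0$.

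\emph{The limit $T\to\infty$.} Below height $t_0/2$, removing the ceiling changes the law of each step by $O(e^{-\theta t_0/2})$ in total variation. This is negligible over $O(T)$ steps. Without the ceiling, the chain performs the depth-first traversal of a Galton--Watson forest. A vertex of size $x$ has a geometric number of children, of mean $bx$, and its total holding time has mean $x/\theta$. The forest is critical, since $\int bx\,\nu^*(dx)=1$. Its offspring generating function $\mathsf f$ satisfies
\[
\mathsf f(1-s)-1+s=s\int\frac{sbx}{1+sbx}\,\nu(dx)\sim c_2s^\kappa\quad(s\downarrow0),\qquad c_2=\frac{c_1b^\alpha}\theta\,\Gamma(\kappa)\Gamma(2-\kappa).
\]
By \cite[Theorem 2.3.2 and Corollary 2.5.1]{DLG}, the generation of the $\lfloor kt\rfloor$th vertex, multiplied by $(c_2k)^{1/\kappa}/k$, converges to $H_t$ as a process. The same holds for the contour at time $2kt$.

Among the first $k$ vertices, height equals generation divided by $\theta$, up to $o(k^{\alpha/\kappa})$. This follows from Chernoff's bound and a union bound. The total holding times are i.i.d.\ with mean $1/(b\theta)$. The first visit to a vertex occurs at the sum of the holding times of the earlier vertices, up to those of its $o(k)$ ancestors, whose sum is $o(k)$ by uniform integrability. So time $T$ corresponds to $k\sim b\theta T$. The rescaled height thus converges to $\theta^{-1}(b\theta)^{\alpha/\kappa}c_2^{-1/\kappa}H=C^\star H$, until it reaches $h/2$. Finally let $h\to\infty$.
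\end{proof}

\section{Change of measure and study of the environment}\label{s:env}

\subsection{First estimates}\label{s:basic}

Fix $r\ge1$. Let $O_j(x)$ be $2^{-j}$ times the Lipschitz constant of $\ln m_j$ on the ball of radius $r2^{-j}$ about $x$. It is at most $\sum_{i\le j}2^{i-j}G_i$, where the $G_i$ are independent with uniform Gaussian tails. So its exponential moments of every order are bounded uniformly in $j$. This remains true if each $Y_i$ is shifted by a bounded multiple of a translate of $\Theta_i$. By the Cameron--Martin formula, weighting by $m_j(x)^p$ produces such a shift. Hence, for $|z|=j$ and $p\ge0$ in a bounded set,
\begin{equation}\label{eq:sup}
\E\Big[(1+O_j(x_z))\big(2^{-dj}\sup_{rz}m_j\big)^p\Big]\le C2^{-dj}\psi(p)^j .
\end{equation}

Under $\Ph$, the point $\xi$ is uniform. Given $\xi$, the layers are independent and $Y_i$ is shifted by $\gamma\Theta_i(\cdot-\xi)$. So $\ln S_j$ is a Gaussian random walk with drift $\psi'(1)<0$, and $\Eh S_j^p=\psi(1+p)^j$. The variable $Z_j$ has the law of $Z_0$ and is independent of $\xi$ and of the first $j$ layers. Weighting $\Ph$ by $S_j^\alpha$ changes the shift of these layers to $\kappa\gamma\Theta_i(\cdot-\xi)$, and changes the drift to $\psi'(\kappa)>0$.

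Up to a factor $e^{\pm CO_j}$, $\pi(\xi_j)$ equals $S_j$. Up to such a factor, $W(z)$ equals $2^{dj}M^j(z)$ for $|z|=j$, and the latter is a copy of $M(\rho)$ independent of the first $j$ layers. In particular $W(\xi_j)\le e^{CO_j(\xi)}Z_j$, and
\begin{equation}\label{eq:ac}
\lim_{\ell\to\infty}\ \sup_j\ \E\sum_{|z|=j}\big(\pi(z)+M(z)\big)\1{W(z)\notin[1/\ell,\ell]}=0 .
\end{equation}
Consequently, for uniformly bounded functions $g$ on $\G_D$, we have $\sum\pi|g|=o(D)$ if and only if $\sum M|g|=o(D)$.

\subsection{Tails}

\begin{lemma}\label{l:tail}
There are $\beta\in(\alpha,1]$ and $c_0,c>0$ such that:
\begin{itemize}
\item[(i)] $\Eh\big(\int_{rB_0}\|x-\xi\|\,M(dx)\big)^\beta<\infty$ for every $r$;
\item[(ii)] $\Ph(Z_0>x)\sim c_0x^{-\alpha}$ as $x\to\infty$;
\item[(iii)] $\Ph(Z_k>a,\ Z_{k+j}>a)\le Ca^{-\alpha}(e^{-cj}+a^{-\alpha})$ for $j\ge1$.
\end{itemize}
\end{lemma}

\begin{proof}
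(i) The layers of index greater than $j+1$ are not shifted on $B_j\setminus B_{j+1}$. Jensen's inequality gives $\Eh M(B_j\setminus B_{j+1})^\beta\le C\psi(1+\beta)^j$. Since $\psi(1+\alpha)=1$, we can choose $\beta>\alpha$ with $\psi(1+\beta)<2^\beta$ and sum over $j$. The mass outside $B_0$ has finite mean.

(ii) The function $m_1$ is Lipschitz and independent of $M^1$, so (i) gives $\Eh|Z_0-S_1Z_1|^\beta<\infty$. Hence $\Eh|Z_0^\alpha-(S_1Z_1)^\alpha|<\infty$. Here $S_1$ is lognormal, $\Eh S_1^\alpha=1$, and $Z_1$ is a copy of $Z_0$ independent of $S_1$. Under these conditions, \cite[Theorem 2.3 and Lemma 9.4]{Go} state that $x^\alpha\Ph(Z_0>x)$ has a finite limit $c_0$.

To see that $c_0>0$, let $I_j=2^{-dj}\inf_{B_j}m_j$, so that $Z_0\ge I_jZ_j$. Fix a large $\ell$. Let $\mathcal N_x$ count the $j$ with $\ell x<S_j\le e\ell x$ and $S_j\le\ell I_j$. The walk $\ln S_j$ spends bounded mean time in any unit interval. Stopping at the first counted $j$ therefore gives, for a small fixed $\eps$,
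\[
\Ph(Z_0>\eps x)\ge\tfrac12\Ph(\mathcal N_x>0)\ge c\,\Eh\mathcal N_x\ge c'x^{-\alpha}\,\Et\mathcal N_x,
\]
where $\Et$ refers to the shifts $\kappa\gamma\Theta_i$. Under that law $\ln S_j$ has positive drift and $S_j/I_j$ is tight. So $\int_0^t\Et\mathcal N_{e^s}\,ds\ge ct$ for large $t$, and $c_0>0$.

(iii) Take $k=0$. Let $S'=2^{-dj}\sup_{2B_j}m_j$ and $Z'=2^{dj}M^j(2B_j)\ge Z_j$. Then $Z_0\le M(B_0\setminus2B_j)+S'Z'$. The first term is at most $Z_0$ and is independent of $Z_j$, so it contributes $O(a^{-2\alpha})$. If $S'Z'>a/2$ and $Z_j>a$, then $Z'>a/(2\min(1,S'))$. By independence, this has probability at most $Ca^{-\alpha}\Eh(S')^{\alpha/2}\le Ca^{-\alpha}\psi(1+\alpha/2)^j$, and $\psi(1+\alpha/2)<1$.
\end{proof}

Set $V(D,a)=\int\sum_{j=1}^DW(\xi_j)\1{Z_j\le a}\,M(d\xi)$. Note that $\int\sum_j\nabla v(\xi_j)^2W(\xi_j)^{-1}M(d\xi)\le\cE(v)$. The Cauchy--Schwarz inequality and Lemma~\ref{l:tail}(ii) give, for every function $v$,
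\begin{equation}\label{eq:light}
\int\sum_{j=1}^D|\nabla v(\xi_j)|\1{Z_j\le a}\,M(d\xi)\le\sqrt{V(D,a)\,\cE(v)},\qquad\E V(D,a)\le CDa^{1-\alpha}.
\end{equation}
This is the sense in which the network has little resistance outside the traps.

\subsection{Averaging over fine layers}

Fix $p\in(1,\kappa)$. Call a random signed measure $\mu$ \emph{$j$-local} if its restriction to each cube $y$ of generation $j$ is a function of the layers of index greater than $j$ on $Cy$, and this function is the same for all $y$ up to translation.

\begin{lemma}\label{l:avg}
Let $\mu$ be $j$-local, with $\E\mu(y)=0$ and $\||\mu|(y)\|_p\le\Lambda2^{-dj}$ for $|y|=j$. Then, for $k\le j$,
\[
\E\sum_{|z|=k}\Big|\int_zm_j\,d\mu\Big|\le C\Lambda e^{-c(j-k)} .
\]
\end{lemma}

\begin{proof}
Let $i=j-\ell\ge k$ and condition on the first $i$ layers. The variables $\Delta_y=\int_ym_j\,d\mu$, $|y|=i$, then split into a bounded number of independent families. The conditional mean of $\Delta_y$ is $\int_ym_i\,d\E\mu$. Since $\E\mu$ vanishes on each cube of generation $j$, the absolute values of these means have total expectation $O(\Lambda2^{-\ell})$, by~\eqref{eq:sup}.

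By Minkowski's inequality, the conditional $L^p$ norm of $\Delta_y$ is at most $C^\ell\Lambda2^{-di}\sup_ym_i$. For independent centred variables, $\E|\sum U_y|^p\le2\sum\E|U_y|^p$~\cite{vBE}. So the centred sum over $y\subset z$ has $L^1$ norm at most
\[
C^{\ell+1}\Lambda\,\E\Big(\sum_{y\subset z}\big(2^{-di}\sup_ym_i\big)^p\Big)^{1/p}\le C^{\ell+2}\Lambda\,2^{-dk}\psi(p)^{(i-k)/p}.
\]
Here we applied Jensen's inequality given the first $k$ layers. As $\psi(p)<1$, it suffices to take for $\ell$ a small multiple of $j-k$.
\end{proof}

Taking $\mu=M^j-dx$ gives
\begin{equation}\label{eq:level}
\E\sum_{|z|=k}\Big|M(z)-\int_zm_j\,dx\Big|\le Ce^{-c(j-k)} .
\end{equation}

\section{Proof of Proposition~\ref{p:traps}}\label{s:traps}

\subsection{The environment around a trap}

Define a two-sided law $\Pt$ as follows. Take nested dyadic cubes $(\xi_j)_{j\in\mathbb Z}$ shrinking to a point $\xi$, each in an independent uniform position in its parent. Take independent layers $(Y_i)_{i\in\mathbb Z}$, shifted by $\gamma\Theta_i(\cdot-\xi)$ for $i\le0$ and by $\kappa\gamma\Theta_i(\cdot-\xi)$ for $i\ge1$. Put
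\[
m_0(x)=\exp\Big(\gamma\sum_{i\le0}(Y_i(x)-Y_i(\xi))\Big),
\]
and define the ratios $m_j/m_{j-1}$, the conductances and $S_j$ as before. Then $S_0=1$, and $\ln S_j$ is a random walk with positive drift in both directions. So the event $\cK=\{S_j>1\text{ for all }j\ne0\}$ has positive probability.

Let $\cA_K$ be the shell between $\xi_{-K}$ and $\xi_K$, with no ceiling. Let $P$ be an independent variable with $\Pt(P>x)=x^{-\alpha}$ for $x\ge1$.

\begin{lemma}\label{l:local}
Fix $K$, condition $\Ph$ on $Z_k>a$, and let $a,k\to\infty$. Rescale so that generation $k$ becomes generation $0$, and divide the conductances by $S_k$. There is a coupling with $\Pt$ in which, with probability tending to one:
\begin{itemize}
\item the position of $\xi$ in $\xi_{k-K}$ and the layers with index in $(k-K,k+K]$ agree with their counterparts;
\item the shell between $\xi_{k-K}$ and $\xi_{k+K}$ agrees with $\cA_K$, up to a uniform factor $1+o(1)$;
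\item $Z_k=(P+o(1))a$;
\item $M(\xi_{k+K})$, $S_k2^{dk}M^k(\xi_{k\pm K})$ and $S_{k+i}Z_{k+i}$, $|i|\le K$, all equal $(1+o(1))S_kZ_k$.
\end{itemize}
Moreover, without conditioning, $\Ph\big(2^{dk}M^k(\xi_{k-K}\setminus\xi_{k+K})>a\big)=o(a^{-\alpha})$.
\end{lemma}

\begin{proof}
Fix $K'>K$, and put $k'=k+K'$ and $G=\{2B_{k'}\subset\xi_{k+K}\}$. This event depends only on $\xi$, and $\Ph(G^c)\le C2^{K-K'}$. It is independent of the layers recentred at $\xi$. So $G^c$ contributes at most $C_K2^{-K'}a^{-\alpha}$ to each probability that we consider.

Let $\mathcal H$ be generated by $\xi$, the first $k'$ layers, and the other layers outside $2B_{k'}$. It is independent of $Z_{k'}$, and on $G$ it determines the shell. On $G$, each quantity in the last item has the form $\int g\,dM^{k'}$, where $g$ depends on $\xi$ and the first $k'$ layers, is Lipschitz on $2B_{k'}$, and satisfies $g(\xi)=m_{k'}(\xi)$. By Lemma~\ref{l:tail}(i), after division by $S_k$ it differs from $(S_{k'}/S_k)Z_{k'}$ by a variable with bounded moment of order $\beta$. Such a variable exceeds $\eps a$ with probability $o(a^{-\alpha})$.

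By Lemma~\ref{l:tail}(ii),
\[
a^\alpha\,\Ph\big((S_{k'}/S_k)Z_{k'}>xa\mid\mathcal H\big)-c_0x^{-\alpha}(S_{k'}/S_k)^\alpha\to0\quad\text{in }L^1.
\]
The weight $(S_{k'}/S_k)^\alpha$ gives the layers with index in $(k,k']$ the shift that they have under $\Pt$. The shifts of the later layers are not felt in the shell. The layers missing from the one-sided model change the normalised conductances by a factor $1+O(2^{-k})$. Now let $K'\to\infty$.
\end{proof}

\subsection{The resistance of a trap}

Let $R_K$ be the free effective resistance between $\xi_{-K}$ and $\xi_K$ in $\cA_K$. It is the decreasing limit of the resistances computed with a ceiling, as the ceiling is removed.

\begin{lemma}\label{l:res}
Under $\Pt$, $R_K$ converges almost surely to a variable $R$ with $\Et[1/R]<\infty$ and $\Et[R;\cK]<\infty$. For every $\eta>0$, the probability that the shell $\cA_K$ is $\eta$-good tends to one.
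\end{lemma}

\begin{proof}
Let $r_K$ be the sum of $1/\pi(\xi_j)$ over $j\le-K$ and $j>K$. It tends to $0$. By Rayleigh's principle $R_K+r_K$ is non-increasing, so it has a limit $R\le\sum_j1/\pi(\xi_j)$. By the Cauchy--Schwarz inequality,
\[
\Et[1/\pi(\xi_j);\cK]\le C\,\Et[\min(1,S_j^{-2})]^{1/2}\le Ce^{-c|j|}.
\]
Next let $f$ be Lipschitz, equal to $1$ on $4B_0$ and to $0$ outside $5B_0$. Put $\phi(y)=f(x_y)\1{|y|\ge1}$. Then $1/R\le\cE(\phi)$. In generation $j\ge2$ we have $\Gamma\phi\le C4^{-j}$, and $\Gamma\phi$ vanishes wherever the layers of positive index are shifted. So $\Et\cE(\phi)<\infty$.

We turn to goodness. Fix a large $\ell$. Let $v$ be the voltage of the free unit current in $\cA_K$, with $v(\xi_{-K})=0$ and $v(\xi_K)=R_K$. The current of $\cA_{K-\ell}$, extended along the ray, is a unit flow in $\cA_K$ of energy $R_K+o(1)$. By orthogonality, it differs from the current of $\cA_K$ by a flow of energy $o(1)$. Hence the energy of $v$ on the edges outside $\cA_{K-\ell}$ is $o(1)$ as $K\to\infty$.

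For $j\in\{-K,K-\ell\}$, call the shell between $\xi_j$ and $\xi_{j+\ell}$ a \emph{collar}. With probability $1-O(2^{-\ell})$, the closure of $3\xi_{j+\ell}$ is at distance more than $2^{-j-\ell}$ from $\partial\xi_j$. The conductances of the collar, divided by $S_j$, agree up to a tight factor with those of a copy of the original environment. Indeed, the coarse layers have tight oscillation on $\xi_j$, and the shifts are bounded on the collar in terms of $\ell$ and $2^j\operatorname{dist}(\xi,\partial\xi_{j+\ell})$.

Apply Lemma~\ref{l:hardy} of the appendix to this copy. It gives a function $f$, equal to $0$ within $2^{-j-\ell}$ of $\partial\xi_j$ and to $1$ on $3\xi_{j+\ell}$. Put $\phi_j(y)=f(x_y)$ for $y\subset\xi_j$ with $|y|\ge j+\ell$, and $\phi_j=0$ elsewhere. The restriction on $|y|$ affects only finitely many terms. So, for every $g$ that vanishes at $\xi_j$ or at $\xi_{j+\ell}$,
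\[
\sum_y\pi(y)\Gamma\phi_j(y)\,g(y)^2\le\Lambda_j\cdot(\text{energy of $g$ in the collar}),
\]
where $\Lambda_j$ is tight as $K\to\infty$. Define $\chi$ by
\[
R_K\chi=v+(\phi_{-K}-1)v+\phi_{K-\ell}(R_K-v)
\]
on the shell, by $1$ on $\T_{\xi_K}$, and by $0$ elsewhere. It takes values in $[0,1]$ and varies only along edges of the shell. Apply the product rule and the last inequality to $g=v$ and to $g=R_K-v$. This shows that $R_K\chi-v$ has energy $o(1)$ in the shell. Hence $R_K\cE(\chi)=1+o(1)$. Finally let $\ell\to\infty$.
\end{proof}

\subsection{End of the proof}

Let $\nu$ be the law of $PR$ under $\Pt(\cdot\mid\cK)$, and put
\begin{equation}\label{eq:c1}
\theta=c_0\Pt(\cK),\qquad c_1=c_0\,\Et[R^\alpha;\cK].
\end{equation}
By Lemma~\ref{l:res} we have $b<\infty$. Monotone convergence gives $\theta\nu(x,\infty)\sim c_1x^{-\alpha}$.

If $\xi_{k+K}$ is a trap, then $Z_k>a$. So the levels $k$ within $\sqrt D$ of $0$ or $D$ may be ignored. For the other levels, call an event \emph{rare} if $a^\alpha$ times its $\Ph$-probability tends to $0$, uniformly in $k$, when $a\to\infty$ and then $K\to\infty$. Let
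\[
E_k=\Big\{Z_k>a,\ S_k=\min_{|i|\le K}S_{k+i}\Big\}.
\]
For fixed $\eta$, the following events are rare.
\begin{enumerate}
\item Exactly one of $E_k$ and $\{\xi_{k+K}\text{ is a trap}\}$ occurs. Use Lemma~\ref{l:local}. Under $\Pt$, replacing $\xi$ by the centre of $\xi_K$ changes $\ln S_j$ by $O(2^{j-K})$. So both minimum conditions agree with $\cK$ outside an event of small probability.
\item $Z_k>a$, but no $E_{k+i}$ with $|i|\le K/2$ occurs. Use Lemma~\ref{l:local} with $2K$. Under $\Pt$ the minimum of $S$ is attained at a finite index $i$, and $Z_{k+i}=(1+o(1))Z_kS_k/S_{k+i}$.
\item $\xi_{k+K}$ is a trap that is not $\eta$-good. Use Lemmas~\ref{l:local} and~\ref{l:res}, the latter with $\eta/2$.
\item $\xi_{k-K}$ contains a trap of generation $k+K$ other than $\xi_{k+K}$. Use the last assertion of Lemma~\ref{l:local}.
\item $Z_k>a$ and $Z_{k+j}>a$ for some $K<j\le2K$. Use Lemma~\ref{l:tail}(iii).
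\end{enumerate}
Almost surely, $E_k$ and $E_{k'}$ do not both occur when $0<|k-k'|\le K$. By Lemmas~\ref{l:local} and~\ref{l:res}, in the same order of limits,
\[
a^\alpha\,\Ph\big(\xi_{k+K}\text{ is a trap of size in }a\,dx\big)\Longrightarrow\theta\nu(dx).
\]
Sum over $k$, and choose $K$, $L$ and $\eta$ by a diagonal argument. This gives (i) and (iii), and shows that the intensity of $\Pi$ converges to $\theta\,ds\,\nu(dx)$.

It remains to prove (ii). By Lemma~\ref{l:tail}(iii), the number of points of $\Pi$ is bounded in $L^2$. By the same lemma and (R2), the probability that two points have times within $\delta$ of each other is $O(\delta)+o(1)$. So every limit of $\Pi$ has the stated intensity and has no two points at the same time.

Let $F=\exp(-\int f\,d\Pi)$, where $f\ge0$ is Lipschitz with compact support in $(t,t_0]\times(0,\infty)$. Put $k=\lfloor ta^\alpha\rfloor$ and $j=k+\lfloor\sqrt D\rfloor$. For large $a$, the traps that matter for $F$ have their shells inside $\xi_{j+\lfloor\sqrt D\rfloor}$. Whether a cube is such a trap does not depend on the first $j$ layers. Deleting these layers changes its size by a factor $1+o(1)$, because $m_j$ is almost constant there. So $F$ is close in $L^1(\Ph)$ to a variable $F'\in[0,1]$ that depends only on the position of $\xi$ in $\xi_j$ and on the later layers in $\xi_j$. Lemma~\ref{l:avg}, with $\mu=(F'-\Eh F')M^j$, gives
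\[
\Eh\,\big|\Eh[F'\mid\omega,\xi_k]-\Eh F'\big|=\E\sum_{|z|=k}\Big|\int_z(F'-\Eh F')\,dM\Big|\longrightarrow0 .
\]
The same then holds for $F$. The part of $\Pi$ before time $t$ is a function of $(\omega,\xi_k)$. So every limit of $\Pi$ has independent increments, and is therefore Poisson. The display now gives the conditional convergence in (ii).\qed

\section{Proof of Theorem~\ref{th:main}}\label{s:final}

We use the scales~\eqref{eq:scales}. Norms $\|\cdot\|_1$ are taken in $L^1(\G_D,\pi)$.

\subsection{Two consequences of the energy bound}

\begin{lemma}\label{l:two}
(i) Uniformly over functions $g$ on $\G_D$ with $|g|\le2$ and $\sum_zM(z)|\nabla g(z)|\le\sqrt D$, we have $\sum_y(\pi(y)-M(y))g(y)=o(D)$.

(ii) For $\delta\le1$ there is a variable $\eps_\delta$, with $\E\eps_\delta\le C\sqrt\delta$, such that for all $|g|\le2$ and $j\le\delta n$,
\[
\int|g(\xi_j)-g(\rho)|\,M(d\xi)\le\eps_\delta\big(1+\sqrt{A\cE(g)}\big).
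\]
\end{lemma}

\begin{proof}
(i) Replace $g(y)$ by its value at the ancestor $\ell$ generations above $y$. The $M$-weighted error is at most $\ell\sqrt D$. The $\pi$-weighted error is then $o(D)$ by~\eqref{eq:ac}. After the replacement the sum is $O(De^{-c\ell}+\ell)$ by~\eqref{eq:level}. Let $\ell\to\infty$.

(ii) The rays with $Z_i>A$ for some $1\le i\le\delta n$ have mean mass $O(\delta)$. For the other rays use~\eqref{eq:light}, noting that $\E V(\delta n,A)\le C\delta A$.
\end{proof}

\subsection{Comparison of the resolvents}

In this subsection $h$ is fixed, and $o(\cdot)$ refers to the limit $N\to\infty$ followed by $T\to\infty$. Fix $\lambda>0$. Let $U$ be the transition operator of the walk on $\G_D$ at an independent exponential time of rate $\lambda/N$. Let $U^\circ$ be the same operator for $X^\circ$. Then
\begin{equation}\label{eq:res}
\cE(Uf,g)=\frac\lambda N\langle f-Uf,g\rangle_\pi,\qquad\cE^\circ(U^\circ f,g)=\frac\lambda N\langle f-U^\circ f,g\rangle_\m .
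\end{equation}
For $|f|\le1$, it follows that $\cE(Uf)$ and $\cE^\circ(U^\circ f)$ are $O(1/A)$, uniformly in $T$ and $f$.

\begin{proposition}\label{p:comp}
Uniformly over $f$ on $\G_D$ and $f^\circ$ on $\cU\cup\{\rho\}$, both bounded by $1$,
\[
\big\|Uf-(U^\circ f^\circ)([\cdot])\big\|_1\le\big\|f-f^\circ([\cdot])\big\|_1+o(n).
\]
If the right-hand side is $o(n)$, then $Uf(\rho)-U^\circ f^\circ(\rho)=o(1)$.
\end{proposition}

\begin{proof}
For $w$ on the reduced tree and $v$ on $\G_D$, define
\[
Jw=w(\rho)+\sum_{u\in\cU}\big(w(u)-w(p(u))\big)\chi_u,\qquad J^*v(u)=v(\rho)+\sum_{u'\in\cU,\ u'\supset u}R_{u'}\,\cE(v,\chi_{u'}).
\]
These maps satisfy the exact identity
\begin{equation}\label{eq:dual}
\cE(v,Jw)=\cE^\circ(J^*v,w).
\end{equation}
Since the shells are disjoint, $\|Jw\|_\infty\le\|w\|_\infty$ and $\cE(Jw)\le(1+\eta^2)\cE^\circ(w)$. Also $Jw=w([\cdot])$ outside the shells. A regular ray meets the shells only along the segments of its own traps. So the shells have total $M$-weight $o(D)$ as $N\to\infty$, and by~\eqref{eq:ac} the same is true of their $\pi$-weight.

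Let $|f'|\le1$ and $v=Uf'$. We claim that
\begin{equation}\label{eq:proj}
\sum_yM'(y)\,\big|v(y)-J^*v([y])\big|=o(n).
\end{equation}
Let $\cE_u$ be the energy in $\cA_u$. Let $\chi_u^*$ minimise it among the functions equal to $0$ at $u^-$ and to $1$ at $u$. Then $R_u\cE_u(v,\chi^*_u)=v(u)-v(u^-)$. By orthogonality and goodness, $\cE_u(\chi_u-\chi_u^*)\le\eta^2/R_u$. Therefore
\[
\sum_{u\in\cU}M(u)\,\big|R_u\cE(v,\chi_u)-v(u)+v(u^-)\big|\le\eta\sum_uM(u)\sqrt{R_u\cE_u(v)}\le\eta\Big(La\,\cE(v)\sum_uM(u)\Big)^{1/2}.
\]
This tends to $0$ as $N\to\infty$, because $\eta^2L\to0$. By (R3) and~\eqref{eq:light}, the increments of $v$ outside the segments, integrated over regular rays, total at most
\[
\sqrt{V(D,a)\cE(v)}=O\big(T^{-(1-\alpha)/(2\kappa)}\big)=o(1).
\]
This step uses $\kappa<2$. Vertices inside a segment add an error of at most $2$, on a set of weight $o(n)$. Summing over the $D+1$ generations proves~\eqref{eq:proj}.

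Let $w=U^\circ f^\circ$. By~\eqref{eq:res}, \eqref{eq:dual} and~\eqref{eq:proj},
\[
\langle f'-v,Jw\rangle_\pi=\langle f^\circ-w,J^*v\rangle_\m=\sum_yM'(y)\,(f^\circ-w)([y])\,v(y)+o(n).
\]
We may replace $M'$ by $M$, by Proposition~\ref{p:traps}(i). We may then replace $M$ by $\pi$, by Lemma~\ref{l:two}(i). Indeed, for fixed $T$ the function $g=(f^\circ-w)([\cdot])\,v$ has $\sum M|\nabla g|=O(1)$, by~\eqref{eq:light} and because a ray has on average $O(1)$ levels with $Z_j>a$. The terms $\langle v,w([\cdot])\rangle_\pi$ now cancel, and we are left with
\[
\langle f',w([\cdot])\rangle_\pi=\langle Uf',f^\circ([\cdot])\rangle_\pi+o(n),
\]
uniformly in $f'$. As $U$ is self-adjoint and contracts $L^1$, the first assertion follows.

For the second, put $g=Uf-Jw$. Then $|g|\le2$, $A\cE(g)=O(1)$ and $\sum M|g|=o(n)$. Average Lemma~\ref{l:two}(ii) over $j\le\delta n$ and let $\delta\to0$. This gives $g(\rho)=o(1)$.
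\end{proof}

The gaps between traps are of order $a^\alpha=nT^{-\alpha/\kappa}$. So $f(|y|/n)$ and $f(|[y]|/n)$ differ by $o(n)$ in $L^1$ whenever $f$ is bounded and Lipschitz. Let $f_1,\dots,f_k$ be such functions. Let $t_1<\dots<t_k$ have independent exponential increments of any fixed rates. Applying Proposition~\ref{p:comp} $k$ times, we find that the quenched expectations of
\begin{equation}\label{eq:fdd}
\prod_{i=1}^kf_i\big(|X_{Nt_i}|/n\big)
\end{equation}
for the walk on $\G_D$ and for $X^\circ$ differ by $o(1)$.

\subsection{Tightness}

An $L^1$ comparison cannot see brief excursions into sets of small mass. We exclude them by capacity estimates.

\begin{lemma}\label{l:cut}
For $j\ge0$ and $\ell\ge1$ there is a function $\zeta$ on the dyadic cubes of $\R^d$, with values in $[0,1]$, equal to $1$ up to generation $j$ and to $0$ from generation $j+\ell$ on, such that
\[
\E\sum_{y\in\T}\pi(y)\Gamma\zeta(y)\le C\ell^{-1/\alpha}.
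\]
The value $\zeta(y)$ depends only on the layers of index greater than $j$ within distance $C2^{-j}$ of $y$. The rule commutes with translations by $2^{-j}\mathbb Z^d$.
\end{lemma}

\begin{proof}
\emph{One band.} Consider the generations in $(0,\ell]$; other bands are obtained by scaling. Fix a large $Q$ and, in this proof only, define $a$ by $\ell=Qa^\alpha$. Call a cube $z$ of generation $i\in(0,\ell/2]$ \emph{heavy} if $2^{di}\int_{3z}m_\ell/m_i>a/2$. By Lemma~\ref{l:tail}(ii), $\E(M(\rho)-x)^+\le Cx^{-\alpha}$. So by Jensen's inequality a cube is heavy with $\Pb$-probability $O(a^{-\kappa})$.

Let $f$ be Lipschitz with values in $[0,1]$, equal to $1$ on $\{\|x\|\le4\}$ and to $0$ on $\{\|x\|\ge5\}$. Put
\[
\phi(y)=\min\Big(1,\sum_{z\text{ heavy},\ |z|\le|y|}f\big(2^{|z|}(x_y-x_z)\big)\Big).
\]
This depends only on the layers of the band. For $|y|=k$, the Cauchy--Schwarz inequality gives $\Gamma\phi(y)\le C\sum_z2^{|z|-k}\1{z\text{ heavy}}$. The sum runs over the cubes $z$ with $|z|\le k$ whose term varies at $y$, and there are boundedly many in each generation. For each of them, either $|z|=k$, or $y$ is at distance more than $2^{-|z|}$ from $3z$. In both cases the heaviness of $z$ is independent of $m_k$ on $y$. Writing $x_k$ for the cube of generation $k$ that contains $x$, we get
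\begin{equation}\label{eq:band1}
\sum_k\E\big[m_k(x)\Gamma\phi(x_k)\big]\le C\ell a^{-\kappa}=C_Q\,\ell^{-1/\alpha}.
\end{equation}

We also claim that for all $x$, all $\ell\ge\ell_0(Q)$ and all $k\ge\ell$,
\begin{equation}\label{eq:band2}
\E\big[m_\ell(x)(1-\phi(x_k))\big]\le\eps:=2e^{-\theta Q/2}.
\end{equation}
Since $\xi_i\subset B_i\subset3\xi_i$, stationarity bounds the left side by the $\Ph$-probability that $2^{di}\int_{\xi_i}m_\ell/m_i\le a/2$ for all $1\le i\le\ell/2$. By~\eqref{eq:level}, outside an event of probability $O(\ell e^{-c\ell})$ this forces $2^{di}M^i(\xi_i)\le a$ for all these $i$. Then $\xi$ meets no trap before generation $\ell/2$, and Proposition~\ref{p:traps}(ii) gives~\eqref{eq:band2}.

\emph{Many bands.} Starting from generation $j$, take consecutive bands of lengths $\lfloor2^{-s}\ell\rfloor$, for $s=1,\dots,s_0$, as long as these lengths are at least $\ell_0$. Let $\phi_s$ be their functions, and put $\zeta(y)=\1{|y|<j+\ell}\prod_s(1-\phi_s(y))$. Apart from the final step to zero, the product rule gives
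\[
\Gamma\zeta(y)\le C\sum_ss^2\,\Gamma\phi_s(y)\prod_{s'<s}(1-\phi_{s'}(y)).
\]
Different bands use independent layers. By~\eqref{eq:band1} and~\eqref{eq:band2}, the mean we want is at most
\[
C_Q\sum_ss^2\eps^{s-1}(2^s/\ell)^{1/\alpha}+C\eps^{s_0}.
\]
This is $O(\ell^{-1/\alpha})$ once $\eps<2^{-1-1/\alpha}$.
\end{proof}

Let $\tau_r$ be the time at which $X$ has spent time $rA$ at $\rho$. We recall four facts about the excursions from $\rho$ before $\tau_r$.
\begin{itemize}
\item The mean number of jumps along an oriented edge $e$ is $rA\,c(e)$.
\item The mean number of passages between two generations, in a given direction, is $rA$ times the effective conductance between them.
\item If $g(\rho)=0$, the set $\{|g|\ge1\}$ is visited with probability at most $rA\,\cE(g)$.
\item The law of the path is invariant under time reversal.
\end{itemize}

The Laplace exponent of the inverse local time at $\rho$, evaluated at $1/N$, is the minimum of $\cE(g)+N^{-1}\sum\pi g^2$ over the functions $g:\G\to[0,1]$ with $g(\rho)=1$. By Lemma~\ref{l:two}(ii) and~\eqref{eq:ac}, $A$ times this minimum is bounded away from $0$ in probability. So $\tau_r$ exceeds any given multiple of $N$ with high probability when $r$ is large. By Lemma~\ref{l:cut},
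\begin{equation}\label{eq:max}
\text{the annealed probability of reaching generation $D$ before $\tau_r$ is }O(rh^{-1/\alpha}).
\end{equation}

\begin{proposition}\label{p:tight}
Under the annealed law, the processes $(|X_{Nt}|/n)_{t\ge0}$ are tight, and their limits are continuous.
\end{proposition}

\begin{proof}
Fix $r$, $x\ge0$ and $\delta>0$, and put $k_i=\lfloor(x+i\delta)n\rfloor$. By~\eqref{eq:max} and time reversal, it suffices to prove the following. With probability close to one, every descent from generation $k_3$ to generation $k_0$ before $\tau_r$ lasts at least a small multiple of $N$.

Take $h>x+3\delta$ large. Let $\cU'$ consist of the maximal cubes among the $u\in\cU$ with $|u^-|>k_0$ and $|u|\le k_1$. Put $\mathcal C=\bigcup_{u\in\cU'}\T_u$.

\emph{Step 1: from generation $k_2$ on, the walk lies in $\mathcal C$.} Let $B$ be the set of cubes of generation $k_1$ outside $\mathcal C$. By Proposition~\ref{p:traps}, its mean $M$-mass tends to $\exp(-\theta\delta T^{\alpha/\kappa})$. Take $\zeta$ from Lemma~\ref{l:cut} between generations $j=\lfloor(k_1+k_2)/2\rfloor$ and $k_2$. Let $\mathsf e\le C_\delta/A$ be the mean in that lemma. Apply Lemma~\ref{l:avg} to
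\[
\mu(dx)=\sum_{k>j}\frac{m_k(x)}{m_j(x)}\,\Gamma\zeta(x_k)\,dx-\mathsf e\,M^j(dx).
\]
It gives
\[
\E\sum_{|z|=k_1}\Big|\sum_{y\in\T_z}\pi(y)\Gamma\zeta(y)-\mathsf e\,M(z)\Big|\le Cne^{-c\delta n}.
\]
Let $g=1-\zeta$ on the descendants of $B$, and $g=0$ elsewhere. The horizontal edges beyond generation $j$ that join two different cubes of generation $k_1$ have mean total conductance $O(2^{-\delta n/2})$. Hence $A\cE(g)\le C_\delta M(B)+o(1)$. So, for $T$ large, with probability close to one all the visits to generations at least $k_2$ lie in $\mathcal C$. Fix such a $T$.

\emph{Step 2: leaving $\mathcal C$ takes time.} Let $F$ be the set of vertices of $\G_D$ that are not strict descendants of any $u^-$, $u\in\cU'$. It contains generation $k_0$. Let $v(y)$ be the mean of $\exp(-\lambda a^{-\kappa}\tau_F)$ for the walk on $\G_D$ started at $y$, where $\tau_F$ is the hitting time of $F$. Then $v$ minimises
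\[
\mathcal Q(g)=\cE(g)+\lambda a^{-\kappa}\sum_{y\notin F}\pi(y)g(y)^2
\]
among the functions equal to $1$ on $F$. One such function is $g_0=1-\sum_{u\in\cU'}\chi_u$. The shells have weight $o(a^\alpha)$, so
\[
\mathcal Q(g_0)\le\sum_{u\in\cU'}\frac1{R_u}+o(1/a)=O(1/a).
\]
On the other hand, $\mathcal Q(v)\ge\sum_{u\in\cU'}(1-v(u))^2/R_u$. By orthogonality,
\begin{equation}\label{eq:sat}
a\,\cE(v-g_0)\le a\big(\mathcal Q(g_0)-\mathcal Q(v)\big)\le2\sum_{u\in\cU'}M(u)v(u)\frac a{\sigma_u}+o(1).
\end{equation}

We claim that $\sum_{u\in\cU'}M(u)v(u)\to0$ when $N\to\infty$ and then $\lambda\to\infty$. Since $\mathcal Q(v)=O(1/a)$, we have $\sum_{y\notin F}\pi(y)v(y)^2=O(a^\alpha/\lambda)$. By~\eqref{eq:ac}, $\sum_{y\notin F}M(y)v(y)=o(a^\alpha)$ in this limit. On each ray through $u$, compare $v(u)$ with the average of $v$ over the next $\eps'a^\alpha$ generations. By Lemma~\ref{l:tail}(iii), the rays on which some $Z_j$ exceeds $\eps a$ in that window have total mass $O(\eps'\eps^{-2\alpha})+o(1)$. On the other rays, \eqref{eq:light} with threshold $\eps a$ bounds the total error by $O(\eps^{(1-\alpha)/2})$. Choosing first $\eps$ and then $\eps'$ proves the claim.

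By uniform integrability, the right side of~\eqref{eq:sat} tends to $0$. The function $v-g_0$ vanishes at $\rho$ and equals $v$ on $\mathcal C$. So, for any $\eps>0$ and $\lambda$ large, with probability close to one the walk visits no point of $\mathcal C$ where $v>\eps$. From a point where $v\le\eps$, it reaches $F$ within time $a^\kappa/\lambda=N/(T\lambda)$ with probability at most $e\eps$.

Apply this at the successive times at which the walk returns to generation $k_2$ from generation $k_3$. The mean number of such times is bounded, by Lemma~\ref{l:cut}. Every descent from $k_3$ to $k_0$ contains one of them, and the proposition follows.
\end{proof}

The quenched laws of $(|X_{Nt}|/n)_{t\ge0}$ now form a tight family of random measures. By~\eqref{eq:fdd}, \eqref{eq:max} and Proposition~\ref{p:reduced}, every limit gives the same mean as $C^\star H$ to products evaluated at exponential times. By uniqueness of Laplace transforms, every limit is the law of $C^\star H$. This proves the convergence of the height.

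\subsection{The trace}

\begin{lemma}\label{l:trace}
We have $\displaystyle\sup_{s\le t\le N}\Big|d_\G(X_s,X_t)-\big(|X_s|+|X_t|-2\min_{[s,t]}|X|\big)\Big|=o(n)$.
\end{lemma}

\begin{proof}
We may work before $\tau_r$ and below generation $D$. Let $\ell=\lfloor\sqrt n\rfloor$. Consider the horizontal edges whose endpoints have different ancestors $\ell$ generations up. Their mean total conductance is $O(D2^{-\ell})$, so with high probability none is crossed. Then the ancestor of the walk in generation $(\min_{[s,t]}|X|-\ell)^+$ is constant on $[s,t]$. This gives the upper bound on $d_\G$.

For the lower bound, suppose $d_\G(y,y')\le|y|+|y'|-2j$. After $i$ steps, a geodesic from $y$ to $y'$ is in generation at least $j+\big|i-(|y|-j)\big|$. So it moves the centre by at most $C2^{-j}$ in total. Hence $|y'|\ge j$ and $y'\subset Cz$, where $z$ is the ancestor of $y$ in generation $j$. It therefore suffices to exclude the following event, for each $\eps>0$: for some $z$, the walk visits $\T_z$, then descends to generation $|z|-\lceil\eps n\rceil$, and then visits a cube of generation at least $|z|$ inside $Cz$.

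Put $\varsigma=-\psi'(1)>0$ and $M^*(z)=\sup_{i\ge|z|}\int_{Cz}m_i$. With $\iota=n^{-1/2}$, \eqref{eq:sup} and Doob's inequality give, for $j\le D$,
\[
\E\sum_{|z|=j}\pi(z)^{1-\iota}\le Ce^{\iota\varsigma j},\qquad\E\sum_{|z|=j}M^*(z)^{1+\iota}\le Ce^{-\iota\varsigma j}.
\]
Consider the cubes $y$ with $\pi(y)<e^{-\varsigma|y|-n^{3/4}}$, and the descendants of the cubes $z$ with $M^*(z)>e^{-\varsigma|z|+n^{3/4}}$. By the display, the edges incident to these cubes have mean total conductance $O(n^2e^{-n^{1/4}})$. So with high probability none of them is visited.

By reversibility, the walk started at $y$ crosses an oriented edge $e$ before time $N$ with probability at most $Nc(e)/\pi(y)$. Apply this when the walk first reaches generation $|z|-\lceil\eps n\rceil$ after visiting $\T_z$. Away from the exceptional cubes, the probability of the later visit is at most $e^{-\varsigma\eps n+O(n^{3/4})}$. The mean number of cubes $z$ for which $\T_z$ is visited is polynomial in $n$, and a union bound concludes.
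\end{proof}

By Lemma~\ref{l:trace}, the correspondence between $X_{Nt}$ and the class of $t$ in $C^\star\mathcal T$ has distortion at most $4\sup_{t\le1}\big||X_{Nt}|/n-C^\star H_t\big|+o(1)$. The convergence of the height thus implies the joint convergence. Theorem~\ref{th:main} is proved.\qed

\appendix
\section*{Appendix}

\subsection*{A technical lemma}

A fixed smooth cutoff may vary across small traps that carry too much mass. We make it constant on them by a multiscale argument.

\begin{lemma}\label{l:hardy}
Let $F_0,F_1\subset\R^d$ be disjoint compact sets and let $y_0\in\T$. Almost surely under $\Pb$, there are $\Lambda<\infty$ and a Lipschitz function $f:\R^d\to[0,1]$, equal to $0$ on $F_0$ and to $1$ on $F_1$, with the following property. For $\phi(y)=f(x_y)$ and every $g$ with $g(y_0)=0$,
\[
\sum_y\pi(y)\Gamma\phi(y)\,g(y)^2\le\Lambda\sum_{z\ne\rho}\pi(z)\nabla g(z)^2 .
\]
\end{lemma}

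\begin{proof}
Call a cube $z$ of generation $j$ \emph{bad} if $\sum_{i\ge j}4^{j-i}2^{dj}\int_zm_i/m_j>2^{j/2}$. This has probability $O(2^{-j/2})$. By the Borel--Cantelli lemma, for large $j$ the function $m_j$ varies by a factor of at most $2^{j/2}$ on every cube of generation $j$.

Suppose that $f$ is Lipschitz, and constant on $3z$ for every bad $z$ of large generation. Then $\Gamma\phi(y)\le C4^{-|y|}$, and $\Gamma\phi$ vanishes on $\T_z$ for such $z$. So there is a finite random $\Lambda'$ such that
\[
\sum_{y\in\T_z}\pi(y)\Gamma\phi(y)\le\Lambda'2^{-|z|}\pi(z)\qquad\text{for all }z.
\]
Since $(g(y)-g(\rho))^2\le2\sum_{\rho\ne z\supset y}|z|^2\nabla g(z)^2$, the inequality follows for $y_0=\rho$. For another $y_0$, bound $g(\rho)^2$ along the path from $y_0$ to $\rho$.

It remains to construct $f$. Let $\eps=1/(16d)$, $j_i=\lfloor(1+\eps)^i\rfloor$ and $r_i=2^{-j_i}$. Call a cube of generation $j_i$ \emph{$i$-marked} if it contains a bad cube of generation in $[j_i,j_{i+1})$. For large $i$ this has probability at most $2^{-j_i/4}$, and these events have bounded range of dependence. A ball of radius $3r_{i-1}$ meets $O(2^{j_i/16})$ cubes of generation $j_i$. So, for a large fixed $q$, the Borel--Cantelli lemma shows that for all $i\ge i_0$ every such ball meets at most $q$ cubes that are $i$-marked.

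Fix $I\ge i_0$. Define the \emph{$i$-length} of a path as its length outside the cubes $3z$, where $z$ is $i'$-marked and $i\le i'\le I$. We claim that a path whose endpoints are at distance $\Delta\ge r_{i-1}$ has $i$-length at least $\lambda_i\Delta$, where
\[
\lambda_i=\prod_{i'=i}^I\Big(1-(4q+1)\frac{r_{i'}}{r_{i'-1}}\Big).
\]
This is trivial for $i=I+1$, and we argue by downward induction. Choose $\varrho\in[r_{i-1},2r_{i-1})$ with $\Delta/\varrho$ an integer. Cut the path at its successive exits from balls of radius $\varrho$. This gives at least $\Delta/\varrho$ pieces.

Along one piece, the distance to its starting point covers $[0,\varrho]$. The tripled $i$-marked cubes occupy at most $q$ intervals of such distances, each of length at most $3r_i$. Discard these intervals, and also the complementary intervals shorter than $r_i$. The remaining intervals have total length at least $\varrho-(4q+1)r_i$. Each is crossed by a subpath that avoids the tripled $i$-marked cubes, and the induction hypothesis applies to it. This proves the claim.

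Increase $i_0$ so that $\lambda_{i_0}\ge\frac12$ for all $I$, and $r_{i_0-1}\le\Delta_0:=\operatorname{dist}(F_0,F_1)$. Let $f_I(x)$ be $2/\Delta_0$ times the infimum of the $i_0$-lengths of the paths from $F_0$ to $x$, truncated at $1$. The functions $f_I$ are uniformly Lipschitz, and any limit of them as $I\to\infty$ has the required properties.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AR} E.~A\"id\'ekon and L.~de~Raph\'elis. Scaling limit of the recurrent biased random walk on a Galton--Watson tree. \emph{Probab. Theory Related Fields} 169 (2017).
\bibitem{vBE} B.~von Bahr and C.-G.~Esseen. Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$. \emph{Ann. Math. Statist.} 36 (1965).
\bibitem{BS} B.~Basrak and J.~Segers. Regularly varying multivariate time series. \emph{Stochastic Process. Appl.} 119 (2009).
\bibitem{BDG} M.~Biskup, J.~Ding and S.~Goswami. Return probability and recurrence for the random walk driven by two-dimensional Gaussian free field. \emph{Comm. Math. Phys.} 373 (2020).
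\bibitem{CM} X.~Chen and G.~Miermont. Long Brownian bridges in hyperbolic spaces converge to Brownian trees. \emph{Electron. J. Probab.} 22 (2017).
\bibitem{CiMu} D.~Cioranescu and F.~Murat. A strange term coming from nowhere. In \emph{Topics in the Mathematical Modelling of Composite Materials}, Birkh\"auser, 1997.
\bibitem{DH} R.~A.~Davis and T.~Hsing. Point process and partial sum convergence for weakly dependent random variables with infinite variance. \emph{Ann. Probab.} 23 (1995).
\bibitem{DS} A.~Dembo and N.~Sun. Central limit theorem for biased random walk on multi-type Galton--Watson trees. \emph{Electron. J. Probab.} 17 (2012).
\bibitem{DK} T.~Duquesne and R.~Khanfir. Scaling limit of the range of tree-valued branching random walks in random environment. arXiv:2605.02430.
\bibitem{DLG} T.~Duquesne and J.-F.~Le~Gall. Random trees, L\'evy processes and spatial branching processes. \emph{Ast\'erisque} 281 (2002).
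\bibitem{ESZ} N.~Enriquez, C.~Sabot and O.~Zindy. Limit laws for transient random walks in random environment on $\mathbb Z$. \emph{Ann. Inst. Fourier} 59 (2009).
\bibitem{Fa} G.~Faraud. A central limit theorem for random walk in a random environment on marked Galton--Watson trees. \emph{Electron. J. Probab.} 16 (2011).
\bibitem{Go} C.~M.~Goldie. Implicit renewal theory and tails of solutions of random equations. \emph{Ann. Appl. Probab.} 1 (1991).
\bibitem{HS} Y.~Hu and Z.~Shi. A subdiffusive behaviour of recurrent random walk in random environment on a regular tree. \emph{Probab. Theory Related Fields} 138 (2007).
\bibitem{Ka} A.~Kagan. Scaling limit for local times and return times of a randomly biased walk on a Galton--Watson tree. arXiv:2310.07278.
\bibitem{Kah} J.-P.~Kahane. Sur le chaos multiplicatif. \emph{Ann. Sci. Math. Qu\'ebec} 9 (1985).
\bibitem{KKS} H.~Kesten, M.~V.~Kozlov and F.~Spitzer. A limit law for random walk in a random environment. \emph{Compositio Math.} 30 (1975).
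\bibitem{LP92} R.~Lyons and R.~Pemantle. Random walk in a random environment and first-passage percolation on trees. \emph{Ann. Probab.} 20 (1992).
\bibitem{LP} R.~Lyons and Y.~Peres. \emph{Probability on Trees and Networks}. Cambridge University Press, 2016.
\bibitem{PZ} Y.~Peres and O.~Zeitouni. A central limit theorem for biased random walks on Galton--Watson trees. \emph{Probab. Theory Related Fields} 140 (2008).
\bibitem{Po} O.~Post. \emph{Spectral Analysis on Graph-like Spaces}. Lecture Notes in Math. 2039, Springer, 2012.
\bibitem{QX} D.~Qian and Y.~Xiao. Scaling limit of the random walk on a Galton--Watson tree with regular varying offspring distribution. arXiv:2309.09200.
\bibitem{dR} L.~de~Raph\'elis. Scaling limit of the subdiffusive random walk on a Galton--Watson tree in random environment. \emph{Ann. Probab.} 50 (2022). arXiv:1608.07061.
\bibitem{RV} R.~Rhodes and V.~Vargas. The tail expansion of Gaussian multiplicative chaos and the Liouville reflection coefficient. \emph{Ann. Probab.} 47 (2019).
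\bibitem{Wo} M.~D.~Wong. Universal tail profile of Gaussian multiplicative chaos. \emph{Probab. Theory Related Fields} 177 (2020).
\end{thebibliography}

\end{document}
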